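# A short proof of Kramers' law for self-interacting diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksian, Kurtzmann and Tugaut determined the small-noise exit time and exit location of a diffusion that interacts with its own occupation measure, with no convexity assumption on the potentials. Their proof rebuilds Freidlin–Wentzell theory on a space of triples (time, measure, position). We deduce their theorem from three short lemmas, two proved by Itô's formula and one by the Cameron–Martin formula. The main point is a Lyapunov function that controls the occupation measure up to the exit time through a single pathwise inequality. We also show that a hypothesis left implicit in the original statement is necessary.

## 1. Introduction

### 1.1 The theorem

Let $W$ be a standard Brownian motion in $\mathbb R^d$. The self-interacting diffusion started at $x_0$ solves

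$$
dX_t=-b(X_t,\mu_t)\,dt+\sigma\,dW_t,\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds, \tag{1}
$$

where

$$
b(x,\mu)=\nabla V(x)+\int\nabla F(x-y)\,\mu(dy).
$$

Write $X^0$ for the solution with $\sigma=0$, and $\mathbb W_2$ for the quadratic Wasserstein distance. The hypotheses are as follows.

**(A1)** $V$ and $F$ are $C^2$ with Lipschitz gradients, so (1) has a unique strong solution. The limit $a=\lim_{t\to\infty}X^0_t$ exists.

Define the effective potential $U(x)=V(x)+F(x-a)-V(a)-F(0)$, and let $\phi_t$ be the flow of $-\nabla U$.

**(A2)** $G$ is a bounded open set containing $a$, with $\partial G=\partial\overline G$. For every $x\in\overline G$, we have $\phi_t(x)\in G$ for all $t>0$, and $\phi_t(x)\to a$ as $t\to\infty$.

**(A3)** There are $r_0>0$ and $0<K_2<K_1$ such that

$$
(x-a)\cdot b(x,\mu)\ge K_1|x-a|^2-K_2|x-a|\,\mathbb W_2(\mu,\delta_a)
$$

whenever $|x-a|\le r_0$ and $\mathbb W_2(\mu,\delta_a)\le r_0$.

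**(A4)** $X^0_t\in G$ for all $t\ge0$.

Put $\tau=\inf\{t\ge0:X_t\notin G\}$ and $H=\min_{\partial G}U$.

**Theorem** ([1, Theorem 1.1]). *Assume (A1)–(A4).*

1. *For every $\delta>0$,*
$$\lim_{\sigma\to0}\mathbb P\big(e^{2(H-\delta)/\sigma^2}<\tau<e^{2(H+\delta)/\sigma^2}\big)=1.$$
2. *For every closed $N\subset\partial G$ with $\inf_NU>H$,*
$$\lim_{\sigma\to0}\mathbb P(X_\tau\in N)=0.$$

Hypotheses (A1)–(A3) are among those of [1]. That paper also assumes that $G$ is connected and has a smooth boundary, which our proof does not need.

Hypothesis (A4) is not listed in [1], but it is used there: the proof of [1, Lemma 3.1] requires a positive distance between the path $X^0$ and $\partial G$. It is an explicit hypothesis in the earlier paper [2]. Section 3 shows that, under the hypotheses printed in [1], assertion 1 is false whenever (A4) fails. So we prove the theorem of [1] in every case in which it is true.

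### 1.2 Previous work

For $F=0$ the theorem is due to Freidlin and Wentzell; see [6, Chapter 4] and [5, §5.7]. Aleksian, Del Moral, Kurtzmann and Tugaut [2] proved it for uniformly convex $V$ and $F$. They couple $X$ with a Markov diffusion, as Tugaut [8] did for McKean–Vlasov processes, and then apply the Freidlin–Wentzell theorem. The coupling relies on convexity.

To my knowledge, the only proof of the general case is that of Aleksian, Kurtzmann and Tugaut [1]. It establishes a large deviation principle for initial data in $[0,\infty]\times\mathcal P_2(\mathbb R^d)\times\mathbb R^d$, followed by five lemmas on uniformity, semicontinuity and compactness. Nine further lemmas support a decomposition of the path into excursions. The occupation measure is controlled by estimating the number and lengths of these excursions.

Two related results concern deterministic perturbations of the dynamics. Chaudru de Raynal et al. [4] treat interaction with the law of the process, or with its time average, under a global contraction condition. Aleksian and Villeneuve [3] extend the Freidlin–Wentzell argument to small time-dependent perturbations of the coefficients. Neither result controls a random occupation measure.

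### 1.3 What is new

The contribution is the proof, which is given in full in Section 2. It uses no large deviation principle, excursion decomposition, Markov property of $(t,\mu_t,X_t)$, or compactness in a space of paths or measures. It does not use the classical Freidlin–Wentzell theorem either.

We keep the plan of [1, 2]: show that $\mu_t$ stays near $\delta_a$, and regard $X$ as a perturbed gradient diffusion. The new step is Lemma 1, which does the first part with one explicit Lyapunov function and needs no information about exit times. Its inequality (6) is a dissipation inequality in the sense of control theory [9]. An inequality of this kind, with a quadratic function, is assumed globally in [4]. Here we construct one from (A2) and the local hypothesis (A3).

The other two lemmas use classical devices, chosen because they tolerate any small adapted perturbation of the drift. Lemma 2 is a finite-time Lyapunov bound in the style of Kushner [7]. It yields both the lower bound on $\tau$ and the exit location. Lemma 3 uses the reversed flow and repeated trials of [6], with the symmetry argument from the usual proof of Schilder's theorem [5, §5.2].

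## 2. Proof of the theorem

### 2.1 Notation and elementary facts

Translate so that $a=0$. Let $L$ be the sum of the Lipschitz constants of $\nabla V$ and $\nabla F$. Write $w(\mu)=\mathbb W_2(\mu,\delta_0)$, $w_t=w(\mu_t)$ and $b_t=b(X_t,\mu_t)$, so that

$$
w_t^2=\frac1t\int_0^t|X_s|^2\,ds .
$$

The field $\nabla U=b(\cdot,\delta_0)$ is $L$-Lipschitz, and

$$
|b(x,\mu)-\nabla U(x)|\le L\int|y|\,\mu(dy)\le L\,w(\mu). \tag{2}
$$

By (A2), the flow carries every point of $\overline G$ to $0$, and $U$ decreases along the flow. Hence

$$
\nabla U\ne0\quad\text{and}\quad U>0\qquad\text{on }\overline G\setminus\{0\}. \tag{3}
$$

Since $U(0)=0$, it follows that $\nabla U(0)=0$ and $H>0$.

The drift $b_t$ is a $2L$-Lipschitz function of the path $X|_{[0,t]}$ in the supremum norm. Gronwall's lemma therefore gives

$$
\sup_{t\le T}|X_t-X_t^0|\le\sigma e^{2LT}\sup_{t\le T}|W_t|. \tag{4}
$$

We need just one auxiliary stopping time. Given $\rho,T>0$, let

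$$
\zeta=\inf\{t\ge T:\ X_t\notin G\ \text{ or }\ w_t\ge\rho\}.
$$

By (2),

$$
X_t\in G,\qquad w_t<\rho,\qquad |b_t-\nabla U(X_t)|\le L\rho\qquad\text{for }T\le t<\zeta. \tag{5}
$$

All limits of probabilities below are taken as $\sigma\to0$, with $\rho$ and $T$ fixed. We assume $\sigma\le1$.

### 2.2 The occupation measure stays near $\delta_a$

**Lemma 1.** *For every sufficiently small $\rho>0$ there is $T>0$ such that*

$$\mathbb P(|X_T|<\rho,\ \zeta=\tau)\to1.$$

*Proof.* Let $\kappa=K_2/K_1<1$. We first find $\rho_0>0$ and a $C^2$ function $\Phi\ge0$ such that

$$
\nabla\Phi(x)\cdot b(x,\mu)\ge|x|^2-\kappa^2w(\mu)^2\qquad\text{for }x\in\overline G,\ w(\mu)\le\rho_0. \tag{6}
$$

By (3), there is $m>0$ with $U\ge2m$ on $\overline G\cap\{|x|\ge r_0\}$. On the compact set $\overline G\cap\{U\ge m\}$, the function $|\nabla U|$ is bounded away from zero. So by (2) there are $c>0$ and $\rho_0\in(0,r_0]$ such that $\nabla U\cdot b\ge c$ on this set whenever $w(\mu)\le\rho_0$. For a constant $\Lambda>0$, set

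$$
\Phi(x)=\frac{|x|^2}{K_1}+\Lambda\,(U(x)-m)_+^3 .
$$

Then

$$
\nabla\Phi\cdot b=\frac2{K_1}\,x\cdot b+3\Lambda\,(U-m)_+^2\,\nabla U\cdot b ,
$$

and the second term is nonnegative in the range of (6). There are two cases.

- If $|x|\le r_0$, then by (A3) the first term is at least $2|x|^2-2\kappa|x|w(\mu)\ge|x|^2-\kappa^2w(\mu)^2$.
- If $|x|>r_0$, the second term is at least $3\Lambda m^2c$, while $x\cdot b$ and $|x|^2$ are bounded in the range of (6).

Thus (6) holds once $\Lambda$ is large enough.

Let $C$ bound both $1+\Phi$ and $|\nabla\Phi|^2+|\Delta\Phi|$ on $\overline G$, and fix $\rho\le\rho_0$. Since $X^0_t\to0$, we also have $t^{-1}\int_0^t|X^0_s|^2ds\to0$. Using (A4), we can therefore choose $T$ so that the conditions

$$
\tau>T,\qquad|X_T|<\rho,\qquad w_T^2+\frac CT+C\sigma<(1-\kappa^2)\rho^2 \tag{7}
$$

hold when $\sigma=0$. By (4), they hold with probability tending to $1$.

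For $t\ge T$ let $M_t=\int_T^{t\wedge\zeta}\nabla\Phi(X_s)\cdot dW_s$. The process $\exp(M-\frac12\langle M\rangle)$ is a positive supermartingale starting at $1$. By the maximal inequality, with probability at least $1-e^{-1/\sigma}$,

$$
M_t\le\tfrac12\langle M\rangle_t+1/\sigma\qquad\text{for all }t\ge T. \tag{8}
$$

Suppose that (7) and (8) hold. Then $\zeta\le\tau$, because $\tau>T$. If $\zeta<\tau$, then $\zeta$ is finite and $w_\zeta\ge\rho$. But (6), Itô's formula and (8) give

$$
\begin{aligned}
\int_T^\zeta\big(|X_s|^2-\kappa^2\rho^2\big)\,ds
&\le\int_T^\zeta\nabla\Phi(X_s)\cdot b_s\,ds\\
&=\Phi(X_T)-\Phi(X_\zeta)+\frac{\sigma^2}2\int_T^\zeta\Delta\Phi(X_s)\,ds+\sigma M_\zeta\\
&\le C+C\sigma\zeta .
\end{aligned}
$$

Add $\int_0^T|X_s|^2ds=Tw_T^2$ and divide by $\zeta\ge T$. By (7),

$$
w_\zeta^2\le w_T^2+\kappa^2\rho^2+\frac CT+C\sigma<\rho^2,
$$

which is a contradiction. Hence $\zeta=\tau$. ∎

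### 2.3 Reaching a high level takes a long time

**Lemma 2.** *Let $0<h<k$. For every sufficiently small $\rho>0$ and every $T>0$,*

$$
\mathbb P\big(|X_T|<\rho,\ \ \zeta\le e^{2h/\sigma^2},\ \ U(X_\zeta)\ge k\big)\to0 .
$$

*Proof.* Choose $\varepsilon\in(0,1)$ with $h<(1-\varepsilon)(k-\varepsilon)$. Put $\lambda=2(1-\varepsilon)/\sigma^2$ and $\theta=e^{2h/\sigma^2}$. By Itô's formula, the drift of $e^{\lambda U(X_t)}$ is $\lambda e^{\lambda U(X_t)}D_t$, where

$$
D_t=-\nabla U\cdot b_t+(1-\varepsilon)|\nabla U|^2+\frac{\sigma^2}2\Delta U
$$

and the derivatives of $U$ are evaluated at $X_t$. For $T\le t<\zeta$, (5) gives

$$
D_t\le-\varepsilon|\nabla U|^2+L\rho|\nabla U|+\frac{\sigma^2}2|\Delta U| .
$$

The derivatives here are bounded on $\overline G$, and by (3), $|\nabla U|$ is bounded away from zero on $\overline G\cap\{U\ge\varepsilon\}$. So for small $\rho$ and $\sigma$ we have $D_t\le0$ when $U(X_t)\ge\varepsilon$, and $D_t\le1$ otherwise. In both cases the drift is at most $\lambda e^{\lambda\varepsilon}$.

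Take $\rho$ so small that also $U\le\varepsilon$ on $\{|x|<\rho\}$, and $\sigma$ so small that $\theta\ge T$. The stochastic integral in Itô's formula has a bounded integrand on $[T,\zeta)$, so

$$
\mathbb E\big[e^{\lambda U(X_{\theta\wedge\zeta})};\ |X_T|<\rho\big]\le(1+\lambda\theta)\,e^{\lambda\varepsilon}.
$$

By Markov's inequality, the probability in the lemma is at most $(1+\lambda\theta)e^{-\lambda(k-\varepsilon)}$. This tends to $0$ by the choice of $\varepsilon$. ∎

### 2.4 The noise forces an exit

**Lemma 3.** *Let $h>H$. For every sufficiently small $\rho>0$ and every $T>0$,*

$$\mathbb P\big(\zeta\ge e^{2h/\sigma^2}\big)\to0.$$

*Proof.* Fix $h'\in(H,h)$. A minimiser of $U$ on $\partial G=\partial\overline G$ is a limit of points outside $\overline G$, and $\phi_1$ maps it into $G$. Hence there is $z\notin\overline G$ with $U(z)<h'$ and $\phi_1(z)\in G$. In particular $\phi_t(z)\to0$. By Dini's theorem, $U(\phi_t(x))\downarrow0$ uniformly in $x\in\overline G$. By (3), the convergence $\phi_t(x)\to0$ is then uniform too.

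*An exit path.* Let $S>0$ and $\ell=2S+1$. For $x\in\overline G$, define a path $\gamma^x:[0,\ell]\to\mathbb R^d$ from $x$ to $z$ in three pieces:

1. follow the flow from $x$ to $\phi_S(x)$;
2. move at constant velocity to $\phi_S(z)$ in unit time;
3. follow the flow backwards from $\phi_S(z)$ to $z$.

Put $u^x=\dot\gamma^x+\nabla U(\gamma^x)$. On the first piece $u^x=0$. On the second, $u^x\to0$ uniformly as $S\to\infty$. On the third, $\dot\gamma^x=\nabla U(\gamma^x)$, so $|u^x|^2=4\frac{d}{dt}U(\gamma^x)$. Therefore $\int_0^\ell|u^x_t|^2dt\to4U(z)$ uniformly in $x$, and we can fix $S$ so that

$$
\int_0^\ell|u^x_t|^2\,dt\le4h'\qquad\text{for all }x\in\overline G. \tag{9}
$$

*One trial.* Let $\eta=\frac13e^{-L\ell}\operatorname{dist}(z,G)$, and take $\rho$ so small that $L\rho\ell\le\eta$. For $s\ge T$, define the event

$$
\Gamma_s^x=\Big\{\sup_{t\le\ell}\Big|\sigma(W_{s+t}-W_s)-\int_0^tu^x_r\,dr\Big|\le\eta\Big\}.
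$$

Suppose that $\zeta>s+\ell$ and that $\Gamma_s^x$ occurs for $x=X_s$. Subtracting the equations for $X$ and $\gamma^x$ and using (5), we get

$$
|X_{s+t}-\gamma^x_t|\le2\eta+L\int_0^t|X_{s+r}-\gamma^x_r|\,dr\qquad(0\le t\le\ell).
$$

Gronwall's lemma gives $|X_{s+\ell}-z|\le2\eta e^{L\ell}<\operatorname{dist}(z,G)$, which contradicts $X_{s+\ell}\in G$. So on $\{\zeta>s\}$, the event $\Gamma_s^{X_s}$ forces $\zeta\le s+\ell$.

Let $B=\{\sigma\sup_{t\le\ell}|W_t|\le\eta\}$. By the Cameron–Martin formula,

$$
\mathbb P(\Gamma_s^x)=\exp\Big(-\frac1{2\sigma^2}\int_0^\ell|u_t^x|^2dt\Big)\;\mathbb E\Big[\exp\Big(-\frac1\sigma\int_0^\ell u_t^x\cdot dW_t\Big);\,B\Big].
$$

The event $B$ is invariant under $W\mapsto-W$. We may therefore replace the last exponential by the corresponding hyperbolic cosine, which is at least $1$. Since $\mathbb P(B)\to1$, (9) shows that for small $\sigma$,

$$
\mathbb P(\Gamma_s^x)\ge p:=\tfrac12e^{-2h'/\sigma^2}\qquad\text{for all }x\in\overline G,\ s\ge T.
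$$

*Repeated trials.* The increments of $W$ after time $s$ are independent of the past, which determines $X_s$ and the event $\{\zeta>s\}$. Conditioning on the past gives

$$
\mathbb P(\zeta>s+\ell)\le(1-p)\,\mathbb P(\zeta>s).
$$

Thus $\mathbb P(\zeta>T+n\ell)\le(1-p)^n$ for all $n\ge0$, and so

$$
\mathbb E\,\zeta\le T+\ell/p=T+2\ell e^{2h'/\sigma^2}.
$$

Since $h'<h$, Markov's inequality finishes the proof. ∎

### 2.5 Conclusion

Given the levels in Lemma 2 or Lemma 3, choose $\rho$ small enough for that lemma and for Lemma 1. Then take $T$ from Lemma 1. With probability tending to $1$ we have $|X_T|<\rho$ and $\zeta=\tau$. Hence

$$
\mathbb P\big(\tau\le e^{2h/\sigma^2},\ U(X_\tau)\ge k\big)\to0\qquad\text{if }0<h<k, \tag{10}
$$

$$
\mathbb P\big(\tau\ge e^{2h/\sigma^2}\big)\to0\qquad\text{if }h>H. \tag{11}
$$

For assertion 1 we may assume $\delta<H$. The upper bound is (11) with $h=H+\delta$. The lower bound is (10) with $h=H-\delta$ and $k=H$, because $U(X_\tau)\ge H$ whenever $\tau<\infty$.

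For assertion 2, choose $H<h<k\le\inf_NU$. Then $\mathbb P(X_\tau\in N)$ is at most the sum of the probabilities in (10) and (11). This proves the theorem. ∎

## 3. Hypothesis (A4) is necessary

This section is not used in the proof. It shows that (A4) does not follow from the hypotheses printed in [1], and that assuming it loses nothing.

**Example.** Take $d=1$, $V(x)=\frac32x^2$, $F(x)=-\frac12x^2$ and $x_0=1$. Then $b(x,\mu)=2x+\int y\,\mu(dy)$. The path $x_t=X^0_t$ and its running mean $\bar x_t=t^{-1}\int_0^tx_s\,ds$ satisfy

$$
\dot x_t=-2x_t-\bar x_t,\qquad\text{so}\qquad x_t=e^{-2t}-\int_0^te^{-2(t-s)}\bar x_s\,ds .
$$

The second formula gives $\sup_{[0,t]}|x|\le1+\frac12\sup_{[0,t]}|x|$, so the path is bounded. It also gives $\limsup|x_t|\le\frac12\limsup|x_t|$. Hence $a=0$ and $U(x)=x^2$, and (A3) holds with $K_1=2$ and $K_2=1$.

If $x_t$ were always nonnegative, we would have $\dot x_t\le-\bar x_1/t$ for $t\ge1$, with $\bar x_1>0$. This would force $x_t\to-\infty$. So $x_s<0$ for some $s$. With $G=(x_s/2,\,2)$, all the hypotheses printed in [1] hold. Yet $X^0_s\notin\overline G$, and (4) gives $\mathbb P(\tau\le s)\to1$.

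Kramers' law fails even when $X^0$ only touches the boundary.

**Proposition.** *Assume (A1) and (A2). Assume also, as in [1], that $x_0\in G$ and that $\partial G$ is a smooth hypersurface. If (A4) fails, then there is $s<\infty$ with*

$$\liminf_{\sigma\to0}\mathbb P(\tau\le s)>0.$$

*In particular, assertion 1 of the theorem fails for every $\delta<H$.*

*Proof.* Let $s>0$ be the first time at which $X^0$ meets $\partial G$. Since $\partial G=\partial\overline G$, the set $G$ lies locally on one side of its boundary. Let $n$ be the outer unit normal at $X^0_s$. Choose $R>0$ so that

$$
\mathbb P\Big(e^{2Ls}\sup_{t\le s}|W_t|\le Rs/2\Big)\ge\tfrac12,
$$

and put $Y_t=X_t+\sigma Rt\,n$. On this event, (4) shows that $Y_s$ lies within $\sigma Rs/2$ of $X^0_s+\sigma Rs\,n$. Hence $\mathbb P(Y_s\notin G)\ge\frac12$ for small $\sigma$.

The drift is $2L$-Lipschitz in the path. So on $[0,s]$, the process $Y$ solves (1) with $W$ replaced by $W+\int_0^\cdot v_t\,dt$, where $v$ is adapted and $|v_t|\le Q:=R(1+2Ls)$. Let

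$$
Z=\exp\Big(-\int_0^sv_t\cdot dW_t-\frac12\int_0^s|v_t|^2dt\Big).
$$

Then $\mathbb E[Z^{-1}]\le e^{Q^2s}$. By Girsanov's theorem and uniqueness for (1), the law of $Y$ under $Z\,d\mathbb P$ is the law of $X$ under $\mathbb P$. The Cauchy–Schwarz inequality now gives

$$
\mathbb P(\tau\le s)\ge\mathbb P(X_s\notin G)=\mathbb E[Z;\,Y_s\notin G]\ge\frac{\mathbb P(Y_s\notin G)^2}{\mathbb E[Z^{-1}]}\ge\tfrac14e^{-Q^2s}.
$$

The last bound does not depend on $\sigma$. ∎

**Remark.** Under (A1)–(A3) alone, there is always a time $t_0$ such that $X^0_t\in G$ for all $t\ge t_0$. Both assertions of the theorem then hold for $\tau=\inf\{t\ge t_0:X_t\notin G\}$. The proof is the same, with $T>t_0$ in Lemma 1.
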